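\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newcommand{\refname@}{}
\newcommand{\restated}{}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem \restated}
\newtheorem*{cor*}{Corollary \restated}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\dbar}{\overline\partial}

\title[Flatness and rigidity for OT manifolds]{Flatness and rigidity for Oeljeklaus-Toma manifolds by a homotopy formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof, based on one explicit homotopy operator, of the theorems of Angella, Parton and Vuletescu that holomorphic line bundles on Oeljeklaus-Toma manifolds are flat and that the manifolds of simple type are rigid.
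\end{abstract}

\maketitle

\section*{Introduction}

K. Oeljeklaus and M. Toma \cite{OT} attached a compact non-K\"ahler manifold $X(K,U)$ to a number field $K$ and a suitable group of units $U$. In dimension two their construction gives Inoue-Bombieri surfaces of type $S_M$, whose rigidity goes back to \cite{Ino}. This note gives a short proof of the following three results of D. Angella, M. Parton and V. Vuletescu \cite{APV}. The notation is recalled in Section~\ref{sec:ot}.

\renewcommand{\restated}{\ref{thm:flat}}
\begin{thm*}
On an Oeljeklaus-Toma manifold, every holomorphic line bundle has a unique flat connection compatible with its holomorphic structure.
\end{thm*}

\renewcommand{\restated}{\ref{thm:vanishing}}
\begin{thm*}
Let $\rho\colon U\to\C^*$ be a non-trivial character, for instance a faithful one. If $H^1(X(K,U);L_\rho)\neq0$, then $\rho=\overline\sigma_j^{\,-1}$ on $U$ for some $j\in\{s+1,\dots,s+t\}$.
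\end{thm*}

\renewcommand{\restated}{\ref{cor:rigid}}
\begin{cor*}
If $X(K,U)$ is of simple type, then it is rigid.
\end{cor*}

The proof in \cite{APV} computes $H^1(X^{\rm ab};\OO)$ on a non-compact covering $X^{\rm ab}$, by means of a fibration with Stein fibres, the Borel spectral sequence, Fourier series and Schmidt's Subspace Theorem. It returns to $X$ through the Lyndon-Hochschild-Serre spectral sequence, and deduces flatness from the exponential sequence and the cohomology computations of \cite{OT,IO}. A. Otiman and M. Toma \cite{OtT}, extending work of C. Vogt \cite{Vog}, computed the Dolbeault cohomology of convex domains in certain Cousin groups, and then that of $X$ by a Leray spectral sequence. H. Kasuya \cite{Kas} combined their theorem with Hodge theory to treat all the bundles $L_\rho$, which gives a second proof of the vanishing theorem. The recent work \cite{OS} on Endo-Pajitnov manifolds also rests on \cite{OtT}.

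Our argument works with forms on $X$ itself. We fix one constant vector field $Z$ of type $(0,1)$ in the direction of $\C^t$ and consider
$$h=\iota_Z\circ\mathcal L_Z^{-1}$$
on the non-constant Fourier modes. It is well defined because a non-zero algebraic integer has norm of absolute value at least $1$. A unit rescales $\iota_Z$ and $\mathcal L_Z$ by the same factor, so \emph{$h$ descends to $X$}. By Cartan's formula it is a homotopy, for $d$ and for $\dbar$, between the identity and the average over the torus fibres. Applying it to a curvature form leads directly to a flat connection. No spectral sequence, Stein theory, Hodge theory or previously known cohomology group of $X$ is needed.

Several ingredients are not new. Dividing Fourier coefficients by the symbol of $\dbar$ is the method of \cite{Vog,OtT,APV}. That a Liouville-type bound controls the denominators was observed by L. Battisti and K. Oeljeklaus \cite{BO}. Averaging over the fibres and splitting the invariant forms by characters is how N. Istrati and A. Otiman \cite[Section 3]{IO} compute de Rham cohomology. Claim (B) below is \cite[Lemma 2.4]{IO}, and Claim (C) is obtained in \cite{APV} from results of \cite{OT,IO}; we prove both directly. What we add is the equivariant choice of $h$ and its application to the curvature.

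\section{Oeljeklaus-Toma manifolds}\label{sec:ot}

We recall the construction of \cite{OT}. Let $K$ be a number field with ring of integers $\OO_K$, having $s\geq1$ real and $2t\geq2$ non-real embeddings. Put $m=s+t$ and $n=s+2t$. We number the embeddings $\sigma_1,\dots,\sigma_n$ so that the first $s$ are real and $\sigma_{m+j}=\overline\sigma_{s+j}$ for $1\leq j\leq t$. A group $U$ of units, all positive under the real embeddings, is \emph{admissible} if
$$u\mapsto(\log\sigma_1(u),\dots,\log\sigma_s(u))$$
maps it isomorphically onto a lattice of $\R^s$. We fix such a group.

Let $\mathbb H$ be the upper half-plane and let $\zeta_1,\dots,\zeta_m$ be the coordinates of $\mathbb H^s\times\C^t$. We also set $\zeta_{m+j}=\overline\zeta_{s+j}$ for $1\leq j\leq t$, and $y_j=\operatorname{Im}\zeta_j$ for $1\leq j\leq s$. Elements $a\in\OO_K$ and $u\in U$ act by
$$a^*\zeta_k=\zeta_k+\sigma_k(a),\qquad u^*\zeta_k=\sigma_k(u)\,\zeta_k\qquad(1\leq k\leq n).$$
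The resulting action of $\OO_K\rtimes U$ is free, properly discontinuous and cocompact. The quotient is the \emph{Oeljeklaus-Toma manifold} $X=X(K,U)$. It is \emph{of simple type} if $U$ lies in no proper subfield of $K$. We have $X=X^{\rm ab}/U$, where
$$X^{\rm ab}=(\mathbb H^s\times\C^t)/\OO_K\simeq\R^s_{>0}\times\T,\qquad \T=(\R^s\times\C^t)/\OO_K .$$
The compact torus $\T$ acts on $X^{\rm ab}$ by holomorphic translations, and $y_1,\dots,y_s$ are the coordinates of the first factor.

All forms are smooth and complex-valued. A character $\rho\colon U\to\C^*$ defines a flat line bundle $L_\rho$ on $X$. With the convention of \cite{APV}, the $L_\rho$-valued forms on $X$ are the forms $\alpha$ on $X^{\rm ab}$ such that
\begin{equation}\label{eq:twist}
\rho(u)\,u^*\alpha=\alpha\qquad\text{for all }u\in U .
\end{equation}
We write $\Omega_\rho$ for the de Rham complex of forms on $\R^s_{>0}$ that satisfy \eqref{eq:twist}. Thus $\Omega_1$ is the de Rham complex of the $s$-torus $\R^s_{>0}/U$.

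For $I\subseteq\{1,\dots,n\}$, let $d\zeta_I=\bigwedge_{k\in I}d\zeta_k$ and let $\sigma_I$ be the character $\prod_{k\in I}\sigma_k$ of $U$. The forms $dy_1,\dots,dy_s,d\zeta_1,\dots,d\zeta_n$ are a $\T$-invariant coframe on $X^{\rm ab}$. Hence a $\T$-invariant form has a unique expression
\begin{equation}\label{eq:split}
\alpha=\sum_I\beta_I\wedge d\zeta_I
\end{equation}
with $\beta_I$ forms on $\R^s_{>0}$. We use two immediate properties of this expression.
\begin{enumerate}
\item[(i)] We have $d\alpha=\sum_I d\beta_I\wedge d\zeta_I$, and $\alpha$ satisfies \eqref{eq:twist} if and only if $\beta_I\in\Omega_{\rho\sigma_I}$ for all $I$.
\item[(ii)] Call $I$ \emph{antiholomorphic} if $I\subseteq\{m+1,\dots,n\}$, the empty set included. The $(0,\bullet)$-component of $\alpha$ is obtained by discarding all other $I$ and replacing each $dy_j$ by $\frac i2d\overline\zeta_j$. So the families $(\beta_I)_{I\text{ antiholomorphic}}$ correspond bijectively to the $\T$-invariant $(0,\bullet)$-forms. This bijection commutes with $U$ and turns $d$ into $\dbar$.
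\end{enumerate}

\section{Flatness of holomorphic line bundles}\label{sec:flat}

A connection on a holomorphic line bundle $L$ is \emph{compatible} if its $(0,1)$-part is $\dbar_L$. The parallel local frames of a compatible flat connection are holomorphic and have constant transition functions. So the next theorem says that $H^1(X;\C^*)\to H^1(X;\OO_X^*)$ is an isomorphism, which is the form proved in \cite{APV}.

\begin{thm}\label{thm:flat}
On an Oeljeklaus-Toma manifold, every holomorphic line bundle has a unique flat connection compatible with its holomorphic structure.
\end{thm}

Let $P$ denote the average over $\T$ of forms on $X^{\rm ab}$. It preserves bidegrees and commutes with $d$ and $\dbar$. We deduce the theorem from three claims, which we prove afterwards.
\begin{itemize}
\item[\textbf{(A)}] There is a linear operator $h$ of bidegree $(0,-1)$ on the forms on $X^{\rm ab}$ such that
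$$dh+hd=\mathrm{id}-P=\dbar h+h\dbar .$$
Both $h$ and $P$ commute with $u^*$ for every $u\in U$.
\item[\textbf{(B)}] If $\rho\neq1$, the complex $\Omega_\rho$ is exact in all degrees, including degree $0$.
\item[\textbf{(C)}] None of the characters $\sigma_k$ and $\sigma_k\sigma_l$, for $1\leq k,l\leq n$, is trivial on $U$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Let $\nabla$ be the Chern connection of some Hermitian metric on the bundle. Its curvature $F$ is a closed $(1,1)$-form on $X$. The compatible connections are the $\nabla-\eta$ with $\eta$ a $(1,0)$-form on $X$, and they have curvature $F-d\eta$. We must therefore show that $d\eta=F$ has exactly one solution of type $(1,0)$.

By (A), $hF$ is a $(1,0)$-form on $X$ and $F=d(hF)+PF$. Write $PF=\sum_I\beta_I\wedge d\zeta_I$ as in \eqref{eq:split}. By (i), each $\beta_I$ is a closed form of degree $2-|I|$ in $\Omega_{\sigma_I}$. Since $PF$ has no $(0,2)$-component, (ii) gives $\beta_I=0$ for antiholomorphic $I$, and in particular for $I=\varnothing$. For $|I|=1$ or $2$, the complex $\Omega_{\sigma_I}$ is exact by (B) and (C). Hence $\beta_I=0$ when $|I|=2$, and $\beta_{\{k\}}=df_k$ for a function $f_k\in\Omega_{\sigma_k}$ when $k\leq m$. Then
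$$\eta=hF+\sum_{k=1}^m f_k\,d\zeta_k$$
is a $(1,0)$-form on $X$ with $d\eta=F$.

Two solutions differ by a closed $(1,0)$-form $\theta$ on $X$. We have $h\theta=0$ for reasons of type, so $\theta=P\theta$ by (A). Thus $\theta=\sum_{k\leq m}g_k\,d\zeta_k$, where $g_k\in\Omega_{\sigma_k}$ is closed of degree $0$. By (B) and (C), $\theta=0$.
\end{proof}

\begin{proof}[Proof of Claim (A)]
Let $M=\{b\in K:\operatorname{Tr}_{K/\Q}(b\,\OO_K)\subseteq\Z\}$ be the lattice dual to $\OO_K$ under the trace form. The characters of $\T$ are the functions
$$e_b=\exp 2\pi i\Big(\sum_{k\leq s}\sigma_k(b)\operatorname{Re}\zeta_k+\sum_{k>s}\sigma_k(b)\,\zeta_k\Big),\qquad b\in M .$$
Put $\|b\|=\max_k|\sigma_k(b)|$ and choose an integer $N\geq1$ with $NM\subseteq\OO_K$. For $b\in M\setminus\{0\}$ the norm of $Nb$ is a non-zero integer, so $N^n\prod_k|\sigma_k(b)|\geq1$. Therefore
\begin{equation}\label{eq:liouville}
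|\sigma_n(b)|^{-1}\leq N^n\|b\|^{n-1}.
\end{equation}

Let $E_b$ be the space of products of $e_b$ with a $\T$-invariant form. Every form on $X^{\rm ab}$ has a Fourier expansion $\alpha=\sum_b\alpha_b$ with $\alpha_b\in E_b$, and $P\alpha=\alpha_0$. Such a series defines a smooth form exactly when the coefficients of $\alpha_b$ in our coframe, and all their $y$-derivatives, decay faster than every power of $\|b\|$, locally uniformly in $y$. It can then be differentiated term by term. Let $Z=\partial/\partial\overline\zeta_m=\partial/\partial\zeta_n$, and define
\begin{equation}\label{eq:h}
h\alpha=\sum_{b\neq0}\frac{\iota_Z\alpha_b}{2\pi i\,\sigma_n(b)} .
\end{equation}
By \eqref{eq:liouville}, $h\alpha$ is smooth. Since $Z$ has type $(0,1)$, the operator $h$ has bidegree $(0,-1)$.

The operators $d$ and $\iota_Z$ preserve each $E_b$. On this space $d\iota_Z+\iota_Zd=\mathcal L_Z$ is multiplication by $2\pi i\,\sigma_n(b)$. Hence $dh+hd=\mathrm{id}-P$. The part of bidegree $(0,0)$ of this identity is $\dbar h+h\dbar=\mathrm{id}-P$.

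Finally, let $u\in U$. Multiplication by $u$ permutes $M$, and $u^*E_b=E_{ub}$. In particular $u^*$ commutes with $P$. From $u^*d\zeta_n=\sigma_n(u)\,d\zeta_n$ we get $\iota_Zu^*=\sigma_n(u)\,u^*\iota_Z$. So, for $b\neq0$,
\[
h(u^*\alpha_b)=\frac{\sigma_n(u)\,u^*\iota_Z\alpha_b}{2\pi i\,\sigma_n(ub)}=u^*(h\alpha_b).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim (B)]
Choose $u\in U$ with $\rho(u)\neq1$. It acts on $\R^s_{>0}$ as the time-one map of the flow $\varphi_\tau(y)=(\sigma_j(u)^\tau y_j)_j$. Let $D$ be the generator of this flow. The flow commutes with $U$, so $\varphi_\tau^*$ and $\iota_D$ preserve $\Omega_\rho$. For a closed form $\beta\in\Omega_\rho$, Cartan's formula gives
\[
(\rho(u)^{-1}-1)\,\beta=u^*\beta-\beta=d\int_0^1\varphi_\tau^*\iota_D\beta\,d\tau .
\]
Thus $\beta$ has a primitive in $\Omega_\rho$, and vanishes if its degree is $0$.
\end{proof}

\begin{proof}[Proof of Claim (C)]
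It suffices to treat $\sigma_k\sigma_l$, since $k=l$ is allowed. A lattice of $\R^s$ meets every non-empty open cone, so there is $u\in U$ with $\sigma_1(u)>\dots>\sigma_s(u)>1$. Put $\lambda=\sigma_1(u)$, and let $f$ be the minimal polynomial of $u$ over $\Q$. The polynomial $\prod_{r=1}^n(x-\sigma_r(u))$ is a power of $f$. Hence all roots of $f$ occur equally often in the list $\sigma_1(u),\dots,\sigma_n(u)$.

Suppose that $\sigma_k(u)\sigma_l(u)=1$. Then $\sigma_k(f(u^{-1}))=f(\sigma_l(u))=0$, so $f(u^{-1})=0$, and $\lambda^{-1}$ is a root of $f$. The last $2t$ entries of the list form conjugate pairs, so any real number occurs among them an even number of times. Among the first $s$ entries, $\lambda$ occurs once and $\lambda^{-1}$ does not occur. So $\lambda$ occurs an odd number of times in all and $\lambda^{-1}$ an even number of times, a contradiction.
\end{proof}

The two further consequences drawn in \cite{APV} follow as well. The absence of divisors is due to \cite{OV} for $t=1$ and to \cite{BO} in general.

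\begin{prop}
The manifold $X$ has $b_2(X)=\binom s2$ and contains no divisors.
\end{prop}

\begin{proof}
By (A) and (i), $H^2(X;\C)=\bigoplus_IH^{2-|I|}(\Omega_{\sigma_I})$. By (B) and (C), only $I=\varnothing$ contributes.

Let $\Delta$ be an effective divisor. For $u\neq1$, the monodromy of the flat bundle $\OO_X(\Delta)$ kills the commutators $(u-1)\OO_K$, which have finite index in $\OO_K$. So some positive multiple of $\Delta$ is cut out on $X^{\rm ab}$ by a holomorphic function $g\not\equiv0$. By (A), $g=Pg$ depends only on $y$. Being holomorphic, it is constant, and $\Delta=0$.
\end{proof}

\section{Vanishing and rigidity}

Claims (A) and (B) also determine the cohomology of $L_\rho$. Formula \eqref{eq:coh} below was first obtained by Kasuya \cite{Kas}, with the inverse convention for $\rho$.

\begin{thm}\label{thm:vanishing}
For every character $\rho\colon U\to\C^*$ and every $q\geq0$,
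\begin{equation}\label{eq:coh}
H^q(X;L_\rho)\simeq\bigoplus_{\substack{I\subseteq\{m+1,\dots,n\}\\ \rho\sigma_I=1}}{\textstyle\bigwedge^{q-|I|}}\,\C^s .
\end{equation}
In particular, for $\rho\neq1$, the dimension of $H^1(X;L_\rho)$ is the number of $j\in\{s+1,\dots,s+t\}$ such that $\rho=\overline\sigma_j^{\,-1}$ on $U$.\footnote{The statement in the arXiv version of \cite{APV} prints this range as $\{t+1,\dots,t+s\}$. The range above is the one used in the proof of rigidity there.}
\end{thm}

\begin{proof}
By Dolbeault's theorem, $H^\bullet(X;L_\rho)$ is the $\dbar$-cohomology of the $(0,\bullet)$-forms satisfying \eqref{eq:twist}. By (A), the operators $h$ and $P$ act on this complex and show that its $\T$-invariant subcomplex has the same cohomology. By (i) and (ii), that subcomplex is the direct sum, over antiholomorphic $I$, of the complexes $\Omega_{\rho\sigma_I}$ shifted in degree by $|I|$. The summands with $\rho\sigma_I\neq1$ are exact by (B). The others are copies of the de Rham complex of an $s$-torus. This proves \eqref{eq:coh}. If $q=1$ and $\rho\neq1$, only sets $I$ with one element can contribute.
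\end{proof}

Recall that a compact complex manifold $X$ with holomorphic tangent sheaf $\Theta_X$ and $H^1(X;\Theta_X)=0$ is \emph{rigid}: in any smooth family having $X$ as a fibre, all sufficiently close fibres are biholomorphic to $X$ \cite{FN}.

\begin{cor}\label{cor:rigid}
If $X(K,U)$ is of simple type, then it is rigid.
\end{cor}

\begin{proof}
A vector field $g\,\partial/\partial\zeta_k$ on $X^{\rm ab}$ is $U$-invariant exactly when $u^*g=\sigma_k(u)g$ for all $u\in U$. Hence $\Theta_X=\bigoplus_{k=1}^mL_{\sigma_k^{-1}}$. These characters are non-trivial by (C), so Theorem \ref{thm:vanishing} gives
\begin{equation}\label{eq:theta}
\dim H^1(X;\Theta_X)=\#\{(k,l): 1\leq k\leq m<l\leq n,\ \sigma_k|_U=\sigma_l|_U\}.
\end{equation}
If $k\neq l$, the set on which $\sigma_k$ and $\sigma_l$ agree is a proper subfield of $K$. For $X$ of simple type it cannot contain $U$, so $H^1(X;\Theta_X)=0$.
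\end{proof}

\begin{rmk}
Conversely, $H^1(X;\Theta_X)\neq0$ whenever $X$ is not of simple type. In that case the restriction of $\sigma_1$ to $\Q(U)\neq K$ has a second extension $\sigma_l$ to $K$. Admissibility forces $l>s$, and after conjugating $\sigma_l$ if necessary we have $l>m$. The pair $(1,l)$ is then counted in \eqref{eq:theta}.
\end{rmk}

\begin{thebibliography}{APV20}

\bibitem[APV20]{APV}
D. Angella, M. Parton, V. Vuletescu, Rigidity of Oeljeklaus-Toma manifolds, \emph{Ann. Inst. Fourier} \textbf{70} (2020), no. 6, 2409--2423; arXiv:1610.04045.

\bibitem[BO15]{BO}
L. Battisti, K. Oeljeklaus, Holomorphic line bundles over domains in Cousin groups and the algebraic dimension of Oeljeklaus-Toma manifolds, \emph{Proc. Edinb. Math. Soc.} (2) \textbf{58} (2015), 273--285.

\bibitem[FN57]{FN}
A. Fr\"olicher, A. Nijenhuis, A theorem on stability of complex structures, \emph{Proc. Nat. Acad. Sci. U.S.A.} \textbf{43} (1957), 239--241.

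\bibitem[Ino74]{Ino}
M. Inoue, On surfaces of class $\mathrm{VII}_0$, \emph{Invent. Math.} \textbf{24} (1974), 269--310.

\bibitem[IO19]{IO}
N. Istrati, A. Otiman, De Rham and twisted cohomology of Oeljeklaus-Toma manifolds, \emph{Ann. Inst. Fourier} \textbf{69} (2019), no. 5, 2037--2066.

\bibitem[Kas21]{Kas}
H. Kasuya, Cohomology of holomorphic line bundles and Hodge symmetry on Oeljeklaus-Toma manifolds, arXiv:2102.02907.

\bibitem[OT05]{OT}
K. Oeljeklaus, M. Toma, Non-K\"ahler compact complex manifolds associated to number fields, \emph{Ann. Inst. Fourier} \textbf{55} (2005), no. 1, 161--171.

\bibitem[OS26]{OS}
L. Ornea, M. Stanciu, Dolbeault cohomology of Endo-Pajitnov manifolds, arXiv:2606.29408.

\bibitem[OV11]{OV}
L. Ornea, M. Verbitsky, Oeljeklaus-Toma manifolds admitting no complex subvarieties, \emph{Math. Res. Lett.} \textbf{18} (2011), no. 4, 747--754.

\bibitem[OtT21]{OtT}
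A. Otiman, M. Toma, Hodge decomposition for Cousin groups and for Oeljeklaus-Toma manifolds, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) \textbf{22} (2021), no. 2, 485--503.

\bibitem[Vog83]{Vog}
C. Vogt, Two remarks concerning toroidal groups, \emph{Manuscripta Math.} \textbf{41} (1983), 217--232.

\end{thebibliography}

\end{document}
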